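\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newcommand{\q}{\mathcal Q}
\newcommand{\p}{\mathcal P}
\newcommand{\h}{\mathcal H}
\newcommand{\A}{\mathcal A}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fs}{\mathfrak s}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\DeclareMathOperator{\ad}{ad}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\begin{document}

\title{A Universal Groenewold-Van Hove Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a no-go theorem valid for every Poisson algebra of characteristic zero. On a symplectic manifold it says that the operators of a faithful Lie representation satisfy no polynomial relation, unless the leading part of that relation is satisfied by the differentials of the observables. We deduce that there is no faithful quantization of the polynomials in a basic algebra of observables if that algebra is solvable or semisimple, or if the quantum system has no more degrees of freedom than the classical one. We also show that Gotay's conjectured general Groenewold-Van Hove theorem is false, by constructing a finite-dimensional basic algebra whose polynomials can all be faithfully quantized.
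\end{abstract}

\maketitle

\section{Introduction}

Groenewold \cite{Gr} and Van Hove \cite{VH} discovered that Dirac's rule, which turns Poisson brackets into commutators, cannot hold for all polynomials on $\R^{2n}$ once the positions and momenta act irreducibly. Gotay, Grundling and Hurst \cite{GGH} found the same obstruction on $S^2$. They asked whether it persists on other symplectic homogeneous spaces, and what could take its place on a manifold without symmetry.

Since then obstructions have been established for $T^*S^1$ \cite{GGru}, for coadjoint orbits of compact groups \cite{GGG} and for those of nilpotent groups \cite{GGra}. Non-nilpotent orbits of semisimple groups were treated in \cite{Go3,Go4}, for quantizations that take polynomials to polynomials. In the other direction, the torus can be fully quantized \cite{Go1}, but its basic observables generate an infinite-dimensional Lie algebra. The polynomials on $T^*\R_+$ and on certain nilpotent orbits can also be quantized \cite{GGra,Go3}, but those quantizations have kernels of finite codimension.

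In this paper we prove a no-go theorem which requires neither symmetry nor irreducibility, and which makes no continuity assumption. Suppose that $\q$ is injective and obeys Dirac's rule, and that
\[u\big(\q(f_1),\dots,\q(f_k)\big)=0\]
for a noncommutative polynomial $u$ with leading part $\sigma$. We show that then
\[\sigma(df_1,\dots,df_k)=0\]
as a function on the tangent bundle. The classical obstructions are two instances of this. On $\R^{2n}$ irreducibility makes $\q(q)^2-\q(q^2)$ a scalar, whereas $dq^2\neq0$. On $S^2$ it makes $\sum\q(S_i)^2$ a scalar, whereas $\sum dS_i^2$ is the round metric.

To describe the applications we recall the terminology of \cite{Go2,GGra}. Let $M$ be a connected symplectic manifold of dimension $2n>0$, and write $X_f=\{f,\cdot\}$. A space of observables is \emph{transitive} if its Hamiltonian vector fields span every tangent space.

\begin{defn}
A finite-dimensional Lie subalgebra $\fb\subset C^\infty(M)$ is \emph{basic} if its Hamiltonian vector fields are complete, it is transitive, it separates points, and no proper subalgebra has these properties.
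\end{defn}

In this situation $M$ is a coadjoint orbit of the simply connected group $B$ with Lie algebra $\fb$. We denote by $\p$ the Poisson algebra of polynomials in the elements of $\fb$, regarded as functions on $M$. It is an integral domain, and its center consists of the constants.

\begin{defn}\label{quant}
Let $\mathcal C$ be $\p$ or $C^\infty(M)$. A \emph{quantization} of $(\mathcal C,\fb)$ is a linear map $\q$ from $\mathcal C$ to the symmetric operators preserving a dense domain $D$ in a Hilbert space $\h$, such that
\begin{enumerate}
\item[(\emph{i})] $\q(\{f,g\})=-\mathrm i[\q(f),\q(g)]$,
\item[(\emph{ii})] $\q(1)=I$,
\item[(\emph{iii})] $\q(f)$ is essentially self-adjoint whenever $X_f$ is complete,
\item[(\emph{iv})] $D$ contains a dense set of vectors which are analytic for each member of some set of Lie generators of $\q(\fb)$, and
\item[(\emph{v})] the resulting unitary representation of $B$ is irreducible.
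\end{enumerate}
We call $\q$ \emph{faithful} if it is injective on $\mathcal C$, and \emph{trivial} if $\dim\h=1$.
\end{defn}

Condition (\emph{iv}) guarantees that $\q|\fb$ integrates to $B$ \cite{FS}. Gotay, Grundling and Tuynman \cite{GGT} conjectured that a finite-dimensional $\fb$ always obstructs the quantization of $C^\infty(M)$. Gotay \cite[Conjecture 1]{Go2} conjectured that $\p$ cannot be nontrivially quantized when Poisson brackets can lower degree in it, as they can if $1\in\{\p,\p\}$; see also \cite[\S6]{GGra}. In the later version \cite[\S4]{Go3} the hypothesis is that the ideal of $M\subset\fb^*$ be inhomogeneous.

We will prove that $\p$ has no faithful quantization, and $C^\infty(M)$ no nontrivial one, if $\fb$ is solvable or semisimple. The same holds for arbitrary $\fb$ provided the quantum system has at most $n$ degrees of freedom (Theorem \ref{general}). For semisimple $\fb$ we determine all the quantizations of $\p$ (Theorem \ref{ss}). Some hypothesis of this kind is necessary: Theorem \ref{go} gives a counterexample to both versions of Gotay's conjecture.

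\section{No-Go Theorems}

Let $P$ be any Poisson algebra with identity over a field of characteristic zero. Let $A$ be an associative algebra with identity, and $\rho:P\to A$ a linear map with $\rho(\{f,g\})=[\rho(f),\rho(g)]$. Its kernel $L$ is a Lie ideal. We measure the failure of $\rho$ to be faithful by the associative ideal
\[J=P\cdot\{L,L\}.\]
The following facts are standard, cf. \cite[Prop. 2]{GGG}.

\begin{lem}\label{ideal}
\emph{(a)} $J$ is a Poisson ideal, and $\{J,P\}\subset L$.

\emph{(b)} Suppose $P$ is an integral domain. If $X$ is a nonzero derivation of $P$ and $t\neq0$, then $h\mapsto X^r(th)$ is nonzero for every $r$. Consequently every abelian Lie ideal of $P$ is central.
\end{lem}

\begin{proof}
(a) The first assertion follows from the Jacobi identity. The space $T=\{t\mid\{t,P\}\subset L\}$ contains $L$, and it is closed under multiplication because
\begin{equation}\label{cyc}
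\{ab,c\}=\{a,bc\}+\{b,ac\}.
\end{equation}
So for $a,b\in L$ and $h\in P$ we have $h\{a,b\}=\{a,hb\}-b\{a,h\}\in T$.

(b) Choose $a$ with $Xa\neq0$. The $r$-fold commutator of the given operator with multiplication by $a$ is multiplication by $r!\,t(Xa)^r\neq0$. If $g$ lies in an abelian Lie ideal then $X_g^2=0$, and so $X_g=0$.
\end{proof}

Now suppose that $f_1,\dots,f_k\in P$ satisfy
\begin{equation}\label{rel}
u\big(\rho(f_1),\dots,\rho(f_k)\big)=0,
\end{equation}
where $u$ is a noncommutative polynomial of degree $m\geq1$. The \emph{symbol} of this relation is the commutative polynomial $\sigma$ formed from the terms of $u$ of degree $m$. For $\varphi\in P$ set
\[s_\varphi=\sigma\big(\{\varphi,f_1\},\dots,\{\varphi,f_k\}\big)\in P.\]
Our principal tool is that a single relation forces many brackets into the kernel.

\begin{prop}\label{key}
For each $\varphi\in P$ there is an $N$ such that
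\[\big\{g_1,\big\{g_2,\dots\{g_{m-1},\{a,s_\varphi^{N}h\}\}\dots\big\}\big\}\in L\]
for all $a,h\in P$ and all $g_1,\dots,g_{m-1}\in\{P,P\}$.
\end{prop}

The proof is given in Appendix A. Granting it, we obtain our main result.

\begin{thm}[Universal No-Go Theorem]\label{main}
If \eqref{rel} holds, then for every $\varphi\in P$ some power of $s_\varphi$ belongs to $J$.
\end{thm}

\begin{proof}
Otherwise some prime ideal contains $J$ but not $s_\varphi$. The largest Poisson ideal inside it is again prime \cite[Lemma 3.3.2]{D}, and it contains $J$. We pass to the quotient by this ideal. There $s_\varphi\neq0$, so $X_\varphi\neq0$. The image of $L$ is abelian, and hence central by Lemma \ref{ideal}(b).

By the same lemma there is an $h$ with $X_\varphi^2(s_\varphi^Nh)\neq0$, so that $\{\varphi,s_\varphi^Nh\}$ is not central. Given any noncentral $g$, we may likewise choose $h'$ with $X_g^3h'\neq0$. Then $\{\{g,h'\},g\}=-X_g^2h'$ is not central either. Repeating this $m-1$ times yields a noncentral element of the form appearing in Proposition \ref{key}, which is a contradiction.
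\end{proof}

When $\q$ takes values in symmetric operators, we extend it complex linearly and put $\rho=-\mathrm i\q$. If $\q(f)+\mathrm i\q(g)=0$ with $f,g$ real, then $\q(f)=\q(g)=0$. Thus complexification preserves injectivity.

\begin{cor}\label{geom}
Let $P$ be a transitive Poisson subalgebra of $C^\infty(M)$, and $\rho$ an injective Lie homomorphism of $P_\C$ into a complex associative algebra $A$.
\begin{enumerate}
\item[(a)] The symbol of any relation \eqref{rel} satisfies $\sigma(df_1,\dots,df_k)=0$ on $TM$.
\item[(b)] If $f$ is nonconstant and $p$ is a polynomial of degree at least $2$, then $p(\rho(f))$ does not belong to $\rho(P_\C)+\C$.
\item[(c)] The Gelfand-Kirillov dimension of $A$ is at least $4n$.
\end{enumerate}
\end{cor}

\begin{proof}
Here $J=0$ and there are no nilpotents, so every $s_\varphi$ vanishes. Since every tangent vector is a value of some $X_\varphi$, this is (a). Statement (b) is a special case.

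For (c) choose $q_1,\dots,q_{2n}\in P$ which are coordinates near some point. The $4n$ functions $dq_i$ and $d(q_i^2)=2q_i\,dq_i$ on $TM$ are algebraically independent. By (a), the ordered monomials in the $4n$ elements $\rho(q_i),\rho(q_i^2)$ are linearly independent.
\end{proof}

According to (b), the von Neumann rule $\q(f^2)=\q(f)^2$ fails for \emph{each} nonconstant observable separately.

As for (c), the differential operators in $r$ variables with polynomial coefficients, scalar or matrix, form an algebra of Gelfand-Kirillov dimension $2r$ \cite{KL}. So Dirac's rule can be faithfully realized by such operators only if $r\geq2n$, which is twice the number of variables of a Schr\"odinger wave function. On $\R^{2n}$ this bound is attained by Van Hove's prequantization
\begin{equation}\label{preq}
\q(f)=\mathrm iX_f+f-\sum_jp_j\frac{\partial f}{\partial p_j},\qquad \{q^j,p_j\}=1.
\end{equation}
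For earlier comparisons of Poisson algebras with associative algebras see \cite{J} and \cite[\S3]{GGra}. Finite-dimensional representations were excluded in \cite{Av,GM,GGG}.

\medskip

We now turn to quantizations $\q$ of $(\p,\fb)$, where irreducibility will supply the relations. Let $\A$ be the complex algebra generated by $\q(\p)$. Each $T\in\A$ has an adjoint $T^*\in\A$, and lies in a finite-dimensional subspace of $\A$ stable under $\ad\q(\fb)$. We need an extension of the Schur lemma of \cite[Prop. 3]{GGra}.

\begin{lem}\label{schur}
Let $T_1,T_2\in\A$ commute, and suppose there is a linear form $\chi:\fb\to\C$ with $[\q(b),T_j]=\chi(b)T_j$ for all $b\in\fb$ and $j=1,2$. Then $T_1$ and $T_2$ are linearly dependent. In particular, any element of $\A$ commuting with $\q(\fb)$ is a scalar.
\end{lem}

\begin{proof}
Let $D_\omega\subset D$ be the dense space of vectors analytic for all the generators in (\emph{iv}), and let $Z$ be one of these generators. For $T\in\A$ and $\psi\in D_\omega$,
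\[\|Z^rT\psi\|^2=\sum_{j=0}^{2r}\binom{2r}{j}\big\langle(\ad_Z^jT)^*T\psi,\,Z^{2r-j}\psi\big\rangle\leq c^{\,r+1}(2r)!\]
for some $c$, since the $\ad_Z^jT$ stay in a finite-dimensional space. So $\A$ preserves $D_\omega$.

Thus $\Gamma=\{(T_1\psi,T_2\psi)\mid\psi\in D_\omega\}$ is invariant under $Z\oplus Z$ and consists of analytic vectors for it. If $v\in\Gamma$ and $v'\perp\Gamma$, the analytic function $\langle v',e^{\mathrm it(Z\oplus Z)}v\rangle$ has zero Taylor series, and so vanishes. The one-parameter groups of the generators generate $B$, so $\overline\Gamma$ is $B$-invariant. By irreducibility $\overline\Gamma=\h\otimes E$ for some subspace $E\subset\C^2$.

Since $T_1T_2=T_2T_1$, the space $\Gamma$ is orthogonal to $(T_2^*\eta,-T_1^*\eta)$ for every $\eta\in D$. Hence $E\neq\C^2$, and some nontrivial combination of $T_1$ and $T_2$ vanishes on $D_\omega$. Its adjoint then vanishes on $D$, and so does the combination itself. For the last assertion take $T_2=I$.
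\end{proof}

\begin{prop}\label{semi}
If some nonconstant element of $\p_\C$ Poisson commutes with $\{\fb,\fb\}$, then no quantization of $(\p,\fb)$ is faithful.
\end{prop}

\begin{proof}
On the centralizer of $\{\fb,\fb\}$ in $\p_\C$, the algebra $\fb$ acts by commuting, locally finite operators. Take a common eigenvector modulo the constants. This is a nonconstant $f$ with $\{b,f\}=\chi(b)f+c(b)$. Commutativity gives $\chi(b)c(b')=\chi(b')c(b)$. So after adding a constant to $f$ we may assume that either $c=0$ or $\chi=0$.

If $c=0$, Lemma \ref{schur} shows that $\q(f)^2$ and $\q(f^2)$ are linearly dependent. If $\chi=0$, their difference commutes with $\q(\fb)$ and is a scalar. In either case we have a relation whose symbol, evaluated on differentials, is a nonzero multiple of $(df)^2$ or of $d(f^2)$. By Corollary \ref{geom}(a), $\q$ is not faithful.
\end{proof}

For semisimple $\fb$ the Casimir element provides the relation, and we can describe every quantization, faithful or not.

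\begin{thm}\label{ss}
Let $\fb$ be semisimple and $\q$ a quantization of $(\p,\fb)$. If the orbit $M$ is not nilpotent, then $\q$ is trivial. If $M$ is nilpotent, then $\q$ vanishes on all homogeneous polynomials of degree at least $2$.
\end{thm}

\begin{proof}
Pull $\rho$ back to the symmetric algebra $S=\bigoplus_kS_k$ of $\fb_\C$, and identify $\fb_\C$ with its dual by the Killing form $\kappa$. Put $S_k'=\{\fb_\C,S_k\}$. This is the sum of the nontrivial irreducible submodules of $S_k$, and \eqref{cyc} shows that $\{S_k,S_l\}\subset S'_{k+l-1}$.

Let $\{b_a\}$ and $\{b^a\}$ be dual bases of $\fb_\C$. By Lemma \ref{schur}, $C=\sum\rho(b_a)\rho(b^a)$ is a scalar. For this relation and $\varphi\in\fb_\C$ we have
\[s_\varphi(x)=\kappa([x,\varphi],[x,\varphi])=-\kappa\big((\ad x)^2\varphi,\varphi\big).\]
A common zero $x$ of these polynomials has $(\ad x)^2=0$, so $x=0$ by the Jacobson-Morozov theorem. By Theorem \ref{main} and the Nullstellensatz, $J$ contains $S_k$ for all large $k$. Hence $\rho(S_k')=0$ for all large $k$.

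Suppose there is a $k\geq2$ with $\rho(S_k')\neq0$, and take the largest. Since $2k-1>k$, the operators $\rho(S_k')$ generate a commutative algebra. Let $T$ be the image of a highest weight vector in $S_k'$, of weight $\lambda\neq0$. Computing in a root basis,
\[0=[[C,T],T]=2\sum_a[\rho(b_a),T]\,[\rho(b^a),T]=2\kappa(\lambda,\lambda)T^2,\]
and so $T^2=0$. In characteristic zero the nilradical of a commutative algebra is stable under derivations. Therefore every element of $\rho(S_k')$ is nilpotent. But a nilpotent symmetric operator on $D$ is zero, and $S_k'$ is spanned by real elements. This contradiction shows that $\rho(S_k')=0$ for all $k\geq2$.

If $M$ is nilpotent, the homogeneous invariants of positive degree vanish on it, and the second assertion follows. If not, some homogeneous invariant $z$ of degree $d\geq2$ equals $1$ on $M$. Each $b\in\fb$ then agrees on $M$ with $bz\in S'_{d+1}$. So $\q(\fb)=0$, and $\dim\h=1$.
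\end{proof}

The first assertion was proved in \cite{Go3,Go4} for quantizations with values in the algebra generated by $\q(\fb)$. Whether other, ``transcendental'' quantizations might exist was left open in \cite[\S3]{Go3}. The second assertion was obtained there for $\mathrm{sl}(2,\R)$ under the same restriction. It says that the quantizations of nilpotent orbits constructed in \cite{Go3} are the only ones.

To treat an arbitrary $\fb$, say that $\q$ has \emph{at most $n$ degrees of freedom} if the algebra generated by $\q(\fb)$ has Gelfand-Kirillov dimension at most $2n$. This is so, for example, when the basic observables act by algebraic differential operators on an $n$-dimensional variety. The condition places no restriction on the remaining operators $\q(f)$.

\begin{thm}\label{general}
Let $\q$ be a quantization of $(\p,\fb)$. Suppose that
\begin{enumerate}
\item[(a)] $\fb$ is semisimple, or
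\item[(b)] $\fb$ is solvable, or
\item[(c)] $\q$ has at most $n$ degrees of freedom.
\end{enumerate}
Then $\q$ is not faithful. If in addition $\p$ has no proper nonzero Poisson ideal, or $\q$ extends to a quantization of $(C^\infty(M),\fb)$, then $\q$ is trivial.
\end{thm}

\begin{proof}
Case (a) is contained in Theorem \ref{ss}.

In case (b) let $\fn=\{\fb,\fb\}$. By Proposition \ref{semi} we may assume that the only $\fn$-invariants in $\p_\C$ are the constants. Now $\p_\C$ is the coordinate ring of the Zariski closure $\overline M\subset\fb_\C^*$, on which $\fn_\C$ generates the action of a unipotent group. A unipotent group acting on an irreducible affine variety with only constant invariants acts transitively. Indeed, its rational invariants are quotients of regular ones, so there is a dense orbit, and all its orbits are closed \cite[\S\S1.3, 2.3, 3.2]{PV}.

Hence $\fn$ is transitive on $M$, and its momentum map is a covering of a coadjoint orbit in $\fn^*$. Coadjoint orbits of nilpotent groups are simply connected, so $\fn$ also separates points. As $\fn\neq\fb$, this contradicts the minimality of $\fb$.

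In case (c) suppose $\q$ is faithful. The symbols of all relations among the operators $\q(\fb)$ define a variety in $\fb_\C^*$. Its dimension is the Gelfand-Kirillov dimension of the algebra these operators generate \cite[Chaps. 6, 7]{KL}, and so is at most $2n$. By Corollary \ref{geom}(a) it contains every tangent space $T_xM\subset\fb^*$. The union of these spaces is an analytic image of the connected manifold $TM$, so its Zariski closure is irreducible. Since each $T_xM$ already has dimension $2n$, they must all be the same subspace $E$.

Thus $M$ is open in a $B$-invariant affine space $x_0+E$, and $E^\perp\subset\fb$ consists of constant functions. Let $b_1,\dots,b_{2n}$ span a complement to $E^\perp$, and put $f=\det(\{b_i,b_j\})$. Then $\{b,f\}=2\operatorname{tr}(\ad b)f$, so $f$ commutes with $\{\fb,\fb\}$. By Proposition \ref{semi} it is constant on $M$, and hence a nonzero constant on $x_0+E$. It follows that every point of $x_0+E$ has isotropy algebra $E^\perp$. But a Levi subalgebra of $\fb$ fixes some point of this affine space, by Whitehead's lemma, and so must be zero. Thus $\fb$ is solvable, and we are back in case (b).

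It remains to prove the last assertion. We now know that $L=\ker\q\subset\p$ is nonzero. It contains no nonzero constant, so $\{L,L\}\neq0$ by Lemma \ref{ideal}(b). If $\p$ has no proper nonzero Poisson ideal, then $1\in J$.

If instead $\q$ extends to $C^\infty(M)$, take a basis $g_i$ of a nonzero finite-dimensional $\fb$-submodule of $\{L,L\}$. The common zeros of the $g_i$ form a proper $B$-invariant subset of $M$, so there are none. Then $\sum g_i^2$ is invertible in $C^\infty(M)$, and the ideal $J$ of the extension contains $1$.

In both cases $\q$ annihilates all brackets, by Lemma \ref{ideal}(a). So the operators $\q(\fb)$ commute. By Lemma \ref{schur} they are scalars, and $\dim\h=1$.
\end{proof}

The condition on Poisson ideals holds when $M$ is compact, when $\fb$ is nilpotent, and for the Euclidean algebra on $T^*S^1$. So Theorem \ref{general} contains the polynomial no-go theorems of \cite{Gr,GGH,GGru,GGG,GGra}. Case (b) shows that a nonzero kernel, as in the example $T^*\R_+$ of \cite{GGra}, is unavoidable for solvable $\fb$.

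\medskip

Finally, one cannot dispense with all three hypotheses.

\begin{thm}\label{go}
There is a $16$-dimensional cotangent bundle $M$ with a finite-dimensional basic algebra $\fb$ such that $1\in\{\p,\p\}$, the ideal of $M\subset\fb^*$ is inhomogeneous, and the prequantization \eqref{preq} is a faithful quantization of $(\p,\fb)$.
\end{thm}

The construction occupies Appendix B. The same formula represents all of $C^\infty(M)$ on the domain $C_c^\infty(M)$. Conditions (\emph{i})--(\emph{iii}) hold there, and $\q(\fb)$ generates the same irreducible representation of $B$. So the conjecture of \cite{GGT} also fails, provided one replaces the requirement of analytic vectors by the integrability it is meant to secure. No such proviso is needed in Theorem \ref{go}.

\section{Discussion}

In \cite{GGH} irreducibility and von Neumann rules appear as alternative ways of supplementing Dirac's rule. Theorem \ref{main} shows why both lead to contradictions: each supplies a relation whose symbol does not vanish on $TM$. It also answers the question about manifolds without symmetry, since the obstruction can be stated without choosing any basic observables.

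The theorem applies directly to many algebras which are neither solvable nor semisimple. For the Poincar\'e algebra, say, the mass Casimir is a scalar in any quantization. Its symbol is the metric induced on the mass shell, which is nonzero for every orbit of nonzero momentum. Hence no such elementary system has a faithful quantization.

Theorem \ref{go} escapes because its symmetry group is large enough to act irreducibly on functions of all $2n$ phase space variables. The idea of using a prequantization as a quantization comes from Gotay's treatment of the torus \cite{Go1}. Van Hove \cite{VH} had already found that the prequantization of $\R^2$ has only two irreducible constituents under the polynomials of degree at most two. Minimality of $\fb$ was introduced in \cite{GGT} to exclude this phenomenon, and our example shows that it does not. Bounding the number of degrees of freedom, as in Theorem \ref{general}(c), does exclude it.

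Two problems remain open. We have not decided whether $n$ in Theorem \ref{general}(c) can be replaced by any number less than $2n$; by Corollary \ref{geom}(c) it can when $\q$ takes values in the algebra generated by $\q(\fb)$. Nor have we determined the maximal Lie subalgebras of $\p$ that can be quantized, as was done for $S^2$ in \cite{GGH}. Our argument relies on multiplying observables, and these subalgebras are not closed under multiplication.

\appendix

\section{Relations and Iterated Brackets}

Here we prove Proposition \ref{key}. The idea is to view the product $\rho(g_1)\cdots\rho(g_m)$ as a distribution in $m$ points. Step 1 shows that, after suitable differentiation and away from the zeros of one function, it is supported where two of the points have the same value of $\varphi$. Step 2 inserts the relation into the product. This gives a differential equation for which those hypersurfaces are noncharacteristic wherever $s_\varphi\neq0$, so that they cannot carry a solution.

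Distributing commutators over the factors of a relation, as in Step 1, is a device used for the Witt algebra by Iyudu and Sierra \cite{IS}. The difference operators in that step are analogous to those of Billig and Futorny \cite{BF}.

Fix $\varphi$ and write $s=s_\varphi$. We regard $P^{\otimes l}$ as a commutative ring, and write $g^{(i)}$ for $g$ placed in the $i$th slot. Let $I\subset P^{\otimes l}$ be the kernel of multiplication $P^{\otimes l}\to P$. It is generated by the differences $g^{(i)}-g^{(j)}$.

\begin{lem}\label{local}
Let $\lambda:P^{\otimes l}\to P$ be an iterated bracket of its $l$ arguments and possibly one further fixed element. Then $\lambda$ annihilates $I^{l^2+1}$.
\end{lem}

\begin{proof}
Let $P\otimes P^{\otimes l}$ act on linear maps $P^{\otimes l}\to P$, with slot $0$ multiplying the value and the other slots multiplying the arguments. As a function of its $i$th argument, $\lambda$ is a composite of at most $l$ derivations. So it is annihilated by $I_i^{l+1}$, where $I_i$ is generated by the elements $g^{(i)}-g^{(0)}$. Since $I\subset\sum_iI_i$, we have $I^{l^2+1}\subset\sum_iI_i^{l+1}$.
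\end{proof}

Extend $\rho$ to a homomorphism $\mu$ from the tensor algebra of $P$ to $A$. Extend each $X_g$ to a derivation of the tensor algebra, so that $\mu(X_gF)=[\rho(g),\mu(F)]$. After symmetrizing its leading terms, \eqref{rel} reads
\[\mu(R+R')=0,\]
where $R\in P^{\otimes m}$ is the symmetric tensor corresponding to $\sigma(f_1,\dots,f_k)$, and $R'$ is a sum of tensors of lower rank.

For $a=(a_1,\dots,a_m)\in P^m$ put $D_a=X_{a_1}\otimes\dots\otimes X_{a_m}$. Define
\[G=D_{(\varphi,\dots,\varphi)}R,\qquad\Delta=\prod_{i<j}\big(\varphi^{(j)}-\varphi^{(i)}\big),\qquad K=4m^2+1.\]
The tensor $G$ is symmetric, and multiplication takes it to $s$. We shall study the ideal
\[\fa=\big\{F\in P^{\otimes m}\ \big|\ \mu\big(D_a(FH)\big)=0\text{ for all }a\in P^m,\ H\in P^{\otimes m}\big\}.\]

\medskip

\emph{Step 1.} We claim that $\Delta^{4K}G^{m+1}\in\fa$.

For $z=g_1\otimes\dots\otimes g_l$ put $X_z=X_{g_1}\cdots X_{g_l}$, and extend linearly in $z$. As operators on $P$ we have $X_{gh}=gX_h+hX_g$, from which one computes
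\[X_{c^2g}X_h-2X_{cg}X_{ch}+X_gX_{c^2h}=-2\,X_c\circ gh\circ X_c.\]
Polarize this in $c$. If $w\in P^{\otimes2}$ has product $\bar w\in P$, we obtain, again on $P$,
\begin{equation}\label{pair}
X_{(c^{(1)}-c^{(2)})(\varphi^{(1)}-\varphi^{(2)})w}=-X_c\circ\bar w\circ X_\varphi-X_\varphi\circ\bar w\circ X_c.
\end{equation}

Group the slots of $P^{\otimes2m}$ into the $m$ pairs $\{2j-1,2j\}$. Given $a\in P^m$ and $H\in P^{\otimes m}$, let $\tilde H$ be $H$ placed in the odd slots, and set
\[z=\tilde H\,\prod_{j=1}^m\big(a_j^{(2j-1)}-a_j^{(2j)}\big)\big(\varphi^{(2j-1)}-\varphi^{(2j)}\big)\,\prod_{\alpha<\beta}\big(\varphi^{(\beta)}-\varphi^{(\alpha)}\big)^K,\]
where the last product runs over slots belonging to different pairs. The kernel of $\mu$ is stable under every $X_g$, so $\mu\big(X_z(R+R')\big)=0$.

By the Leibniz rule, the action of $X_z$ on $P^{\otimes r}$ is a sum over all ways of assigning the $2m$ slots of $z$ to the $r$ factors. By Lemma \ref{local}, a term vanishes if two slots from different pairs go to the same factor. Hence $X_zR'=0$, and in $X_zR$ only those terms survive which match the $m$ pairs bijectively with the $m$ factors.

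For $S\subset\{1,\dots,m\}$ let $a^S$ have entries $a_j$ for $j\in S$ and $\varphi$ otherwise. By \eqref{pair}, the term matching the $j$th pair with the $j$th factor for every $j$ is $(-1)^mF$, where
\begin{equation}\label{F}
F=\sum_SD_{a^S}\big(H\Delta^{4K}\,D_{a^{S^c}}R\big).
\end{equation}
As $R$ is symmetric, the other terms are obtained from this one by permuting the factors.

Interchanging two adjacent factors of a tensor changes its image under $\mu$ by a term in which those factors are bracketed. Since $F$ and its permutations are divisible by $\Delta^{4K-m}$, such terms vanish by Lemma \ref{local}. So all $m!$ surviving terms have the same image, and we conclude that $\mu(F)=0$.

We now show by induction on $r$ that $\mu\circ D_a$ annihilates all multiples of $\Delta^{4K}G^{r+1}$ when exactly $r$ entries of $a$ differ from $\varphi$. Take $H=G^rH'$ in \eqref{F}. The terms in which $S$ contains all $r$ of these positions are each equal to $D_a(H'\Delta^{4K}G^{r+1})$. In any other term $a^S$ has fewer than $r$ such entries, so $\mu$ annihilates that term by the inductive hypothesis. (When $r=0$ there are no other terms.) This completes the induction and proves the claim.

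\medskip

\emph{Step 2.} Next we remove the factor $\Delta$. Fix $i<j$ and put $\delta=\varphi^{(j)}-\varphi^{(i)}$. We claim that for $r\geq1$ and $E\in P^{\otimes m}$,
\begin{equation}\label{descent}
\delta^rE\in\fa\quad\Longrightarrow\quad\delta^{r-1}E^{m+1}s^{(j)}\in\fa.
\end{equation}

For $c\in A$ define
\[\mu_c(g_1\otimes\dots\otimes g_m)=\rho(g_1)\cdots\rho(g_{j-1})\,c\,\rho(g_j)\cdots\rho(g_m).\]
Let $Y_f$ be the derivation of the ring $P^{\otimes m}$ given by the sum of the actions of $X_f$ on the slots $j,\dots,m$. Commuting $\rho(f)$ to the right gives
\[\mu_{c\rho(f)}(F)=\mu_c(Y_fF)+\mu_c(F)\rho(f).\]
Also $[Y_f,D_a]$ is a sum of operators $D_{a'}$, because $[X_f,X_g]=X_{\{f,g\}}$.

Use these two rules to expand $\mu_c(D_aF)$ when $c$ is the left side of \eqref{rel}. For every $F\in P^{\otimes m}$ we obtain
\begin{equation}\label{pde}
0=\mu\big(D_a\,u_m(Y_{f_1},\dots,Y_{f_k})F\big)+\sum\mu\big(D_{a'}Y'F\big)\,c'.
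\end{equation}
Here $u_m$ is the part of $u$ of degree $m$, each $Y'$ is a product of fewer than $m$ of the $Y_{f_l}$, and $c'\in A$.

Take $F=\delta^{r+m-1}E^{m+1}H$. Each $Y'F$ is divisible by $\delta^rE$, so the sum in \eqref{pde} vanishes. Since $Y_f\delta=-\{\varphi,f\}^{(j)}$, we have
\[u_m(Y_{f_1},\dots,Y_{f_k})F\equiv(-1)^m\frac{(r+m-1)!}{(r-1)!}\,\delta^{r-1}E^{m+1}s^{(j)}H\pmod{\delta^rE}.\]
As $a$ and $H$ are arbitrary, \eqref{descent} follows.

Starting from Step 1, apply \eqref{descent} repeatedly to remove one factor $\delta$ of $\Delta$ completely, then the next, and so on. This raises the exponents of the remaining factors, but never reintroduces one that has been removed. In the end we find that
\[G_1=\big(Gs^{(1)}\cdots s^{(m)}\big)^{N_1}\in\fa\]
for some $N_1$.

\medskip

\emph{Step 3.} Let $\lambda(g_1\otimes\dots\otimes g_m)=\{g_1,\{g_2,\dots\{g_{m-1},g_m\}\dots\}\}$. Then $\rho(\lambda(D_aF))$ is a signed sum of terms $\mu(D_{\pi a}\pi F)$, where $\pi$ is a permutation. Since $G_1$ is symmetric, $\rho\circ\lambda\circ D_a$ annihilates the ideal $(G_1)$. It also annihilates $I^{K+m}$, by Lemma \ref{local}, because $D_a$ maps $I^{K+m}$ into $I^K$.

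Now $G_1-(s^{(m)})^{(m+1)N_1}$ lies in $I$. Raising it to the power $K+m$ shows that $(s^{(m)})^N\in(G_1)+I^{K+m}$ for some $N$. Therefore
\[\lambda\big(D_a(h_1\otimes\dots\otimes h_{m-1}\otimes s^Nh_m)\big)\in L\]
for all $a\in P^m$ and all $h_j\in P$. This is Proposition \ref{key}.

\section{An Irreducible Prequantization}

In this appendix we prove Theorem \ref{go}.

\medskip

\emph{Step 1: the algebra.} Let $M=T^*\Sigma$, where $\Sigma$ is the connected $8$-manifold
\[\Sigma=\big\{(x,y,w,t)\in\R^3\times\R^3\times\R^3\times\R\ \big|\ x\cdot y=1,\ x\cdot w=0\big\}.\]
Let $\fs=\mathrm{sl}(3,\R)$ act on $x$ by the standard representation, on $y$ and $w$ by its dual, and trivially on $t$.

Write $S_k$ for the forms of degree $k$ in $x$. Write $Y_k$ for the $\R^3$-valued forms $Y(x)$ of degree $k$ with $x\cdot Y(x)=0$. Let $U$ consist of the functions $u_A=(Ax)\cdot y$ with $A\in\fs$, and let $W$ be spanned by the functions $a(x)w_j$ with $a\in S_3$. By Pieri's rule all of these are irreducible $\fs$-modules.

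Define a space of vector fields and a space of functions on $\Sigma$ by
\begin{align*}
\fl&=\fs\oplus S_1\partial_t\oplus Y_3\cdot(\partial_w+t\partial_y)\oplus Y_4\cdot\partial_y,\\
V&=U\oplus W\oplus tS_4\oplus S_5\oplus S_6.
\end{align*}
Regard vector fields as fiberwise linear functions on $M$, and put $\fb=\fl\oplus V$. Let $\fn$ be the sum of all the summands other than $\fs$. The only nonzero brackets between these summands are
\begin{gather*}
\{S_1\partial_t,\,Y_3\cdot(\partial_w+t\partial_y)\}=Y_4\cdot\partial_y,\qquad\{S_1\partial_t,\,tS_4\}=\{Y_4\cdot\partial_y,\,U\}=S_5,\\
\{Y_3\cdot(\partial_w+t\partial_y),\,U\}=tS_4,\qquad\{Y_3\cdot(\partial_w+t\partial_y),\,W\}=S_6.
\end{gather*}
In each case equality holds because the right side is irreducible. Thus $\fb=\fs\ltimes\fn$ is a Lie algebra with $\fn$ nilpotent, and
\begin{equation}\label{top}
\fn/\{\fn,\fn\}\cong S_1\partial_t\oplus Y_3\cdot(\partial_w+t\partial_y)\oplus U\oplus W.
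\end{equation}
These four modules have dimensions $3$, $15$, $8$ and $24$, and so are inequivalent.

Hamilton's equations for an element of $\fb$ are solved by integrating linear equations successively for $x$, $t$, $w$, $y$ and the momenta. So the flows are complete. The fields in $\fl$ span each tangent space of $\Sigma$. The functions in $S_5$ determine $x$, and those in $tS_4$, $U$ and $W$ then determine $t$, $y$ and $w$. The same holds infinitesimally, so $V$ defines an injective immersion of $\Sigma$. Hence $\fb$ is transitive on $M$ and separates points.

\medskip

\emph{Step 2: minimality.} Let $\fb'\subset\fb$ be a transitive subalgebra. Its image in $\fs$ spans every tangent space of $\R^3\setminus\{0\}$. It therefore acts irreducibly on $\R^3$ and preserves no nonzero quadratic form. The only proper irreducible subalgebras of $\mathrm{sl}(3,\R)$ are the conjugates of $\mathrm{so}(3)$ and $\mathrm{so}(2,1)$, so the image is $\fs$.

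By the Levi-Malcev theorem we may assume, after conjugating by an element of $B$, that $\fb'=\fs\ltimes\fn'$ with $\fn'\subset\fn$. Suppose $\fn'\neq\fn$. Since $\fn$ is nilpotent, $\fn'+\{\fn,\fn\}\neq\fn$. So $\fb'$ lies in the subalgebra obtained from $\fb$ by omitting one of the four summands in \eqref{top}. None of these subalgebras is transitive:
\begin{itemize}
\item Without $S_1\partial_t$, the function $t$ is invariant.
\item Without $Y_3\cdot(\partial_w+t\partial_y)$, the submanifold $\{w=0\}$ is invariant.
\item Without $U$, consider the foliation of $\Sigma$ along whose leaves only $y$ varies. It is preserved by $\fl$, and the remaining functions in $V$ are constant on its leaves. So its conormal bundle is an invariant submanifold of $M$.
\item Without $W$, the same argument applies with $w$ in place of $y$.
\end{itemize}
Hence $\fb'=\fb$, and $\fb$ is basic.

\medskip

\emph{Step 3: the constants.} For $C\in\fs$, viewed as a function on $M$, we have $\{u_A,u_{A'}C\}=\pm u_{A'}u_{[A,C]}$. Since $\fs$ is perfect, every product $u_Au_{A'}$ lies in $\{\p,\p\}$. If $A_i$ and $A^i$ are dual bases of $\fs$ for the trace form, then
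\[\sum_iu_{A_i}u_{A^i}=\operatorname{tr}\big(xy^{T}-\tfrac13I\big)^2=\tfrac23.\]
So $1\in\{\p,\p\}$. The same identity shows that the ideal of $M$ contains a polynomial with nonzero constant term, and so is inhomogeneous.

\medskip

\emph{Step 4: irreducibility.} Formula \eqref{preq} is independent of the cotangent coordinates, and its restriction to $\fb$ integrates to a unitary representation $\pi$ of $B$ on $L^2(M)$. The Fourier transform along the fibers carries $L^2(M)$ to the square integrable half-densities on $T\Sigma$. There $\fl$ acts by tangent lifts, and $\q(f)$ for $f\in V$ becomes multiplication by $f+df$.

Let $\Omega\subset T\Sigma$ be the open set of full measure on which $x$ and $\dot x$ are linearly independent. We first show that the functions $f+df$ separate the points of $\Omega$. For $f$ in $S_5\oplus S_6$, their values determine the symmetric tensors
\[x^4(x+5\dot x)\qquad\text{and}\qquad x^5(x+6\dot x).\]
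Suppose $(x',\dot x')$ gives the same tensors. Unique factorization shows that $x'=cx$ for some $c\neq0$. Modulo $x$ we then have $\dot x'\equiv c^{-4}\dot x$ and $\dot x'\equiv c^{-5}\dot x$. So $c=1$, and hence $\dot x'=\dot x$.

The remaining summands of $V$ determine
\[(t+\dot t)x^4+4t\,x^3\dot x,\qquad x^3\otimes(w+\dot w)+3x^2\dot x\otimes w,\qquad x\otimes(y+\dot y)+\dot x\otimes y,\]
the last because its trace is $1$. As $x$ and $\dot x$ are independent, these tensors determine all the other coordinates.

Next we show that the group generated by $\fl$ is transitive on $\Omega$. Certainly $\mathrm{SL}(3,\R)$ is transitive on independent pairs $(x,\dot x)$. Fix such a pair. The fields $S_1\partial_t$ translate $(t,\dot t)$ arbitrarily. Each of $(w,\dot w)$ and $(y,\dot y)$ ranges over a $4$-dimensional affine space, on which the relevant field acts by translation through $(Y,\dot Y)$. Take $Y=x\times Z(x)$, so that $\dot Y=\dot x\times Z+x\times\dot Z$. The values $Z$ and $\dot Z$ can be prescribed freely, so all translations occur. We may therefore adjust $(t,\dot t)$, then $(w,\dot w)$ using $Y_3$, and finally $(y,\dot y)$ using $Y_4$.

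We conclude by Mackey's argument. The operators $e^{\mathrm i\q(f)}$ with $f\in V$ generate the maximal abelian algebra $L^\infty(\Omega)$. So a bounded operator commuting with $\pi(B)$ is multiplication by a function. That function is invariant under a transitive Lie group, and hence is constant almost everywhere. Thus $\pi$ is irreducible.

\medskip

\emph{Step 5: the domain.} Let $\A$ be the algebra generated by $\q(\p)$ on $C_c^\infty(M)$. Let $D$ be the completion of $C_c^\infty(M)$ in the seminorms $\|T\psi\|$, $T\in\A$. Each $T$ is closable, so $D$ is a subspace of $L^2(M)$. The $\q(f)$ extend to symmetric operators preserving $D$, and satisfy (\emph{i}) and (\emph{ii}).

If $X_f$ is complete, then $\q(f)$ generates a unitary group preserving $C_c^\infty(M)$, which gives (\emph{iii}). Also $\q$ is injective: $\q(f)=0$ forces $X_f=0$, so that $f$ is a constant, and then $f=0$ by (\emph{ii}).

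For (\emph{iv}) let $k_\tau$ be the heat kernel of $B$, and let $\psi\in C_c^\infty(M)$. By \cite[\S8]{N} the vectors
\[\int_Bk_\tau(g)\,\pi(g)\psi\,dg\]
are analytic for $\pi$ and tend to $\psi$ as $\tau\to0$. Moreover $k_\tau$ is integrable against any function growing at most exponentially in the invariant distance from the identity.

Each $T\in\A$ lies in a finite-dimensional $B$-module under conjugation, so $\|T\pi(g)\psi\|=\|\pi(g)^{-1}T\pi(g)\psi\|$ has at most exponential growth. Hence the integrals converge in $D$. This proves (\emph{iv}), and Step 4 gives (\emph{v}). The proof of Theorem \ref{go} is complete.

\end{document}
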